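# Full diversity within 3 dB: space–time codes for zero-forcing receivers at rates approaching one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Wong showed that Toeplitz space–time codes achieve full diversity with a zero-forcing receiver at symbol rates approaching one. Their worst-case SNR loss, however, diverges as the rate approaches one. For every number $M\ge2$ of transmit antennas, we construct codes whose rate approaches one and whose loss is less than a factor of 2, for every symbol and every channel realization. The loss can be brought arbitrarily close to $2-2/M$ with $L$ symbols in $L+O(M\log L)$ channel uses. This constant is optimal among asymptotically trace-orthogonal codes. We also prove that a code with no loss has rate at most $1/2+1/M$, which settles the Wang–Xia conjecture on orthogonal designs for all even $M$. Finally, we determine the sharp exponent in the tradeoff between rate and condition number, and the minimum block length for three antennas.

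## 1. Setting and previous results

A *code* is a real-linear map $X:\mathbb C^L\to\mathbb C^{N\times M}$, with $M\ge2$. Its rate is $R=L/N$. The receiver knows $h\in\mathbb C^M$ and observes $y=X(s)h+\xi$, where $\xi\sim\mathcal{CN}(0,I)$.

Identify $\mathbb C^L$ with $\mathbb R^K$, where $K=2L$, and write
$$X(s)h=A(h)s,\qquad A(h)=\sum_{j=1}^M h_jA_j\in\mathbb C^{N\times K}.$$
Every map that is real-linear in $s$ and complex-linear in $h$ defines a code in this way. Put
$$G(h)=\operatorname{Re}A(h)^*A(h),\quad \Gamma=\sum_jA_j^*A_j,\quad \Gamma'=\sum_jA_jA_j^*,\quad \mathcal E=\frac{\operatorname{tr}\Gamma}{KM}.$$
The average of $G(h)$ over the unit sphere is $\operatorname{Re}\Gamma/M$, so $\mathcal E$ is the average gain per symbol.

The zero-forcing (ZF) estimate $G^{-1}\operatorname{Re}(A^*y)$ has noise covariance $G^{-1}/2$. Call the code *nonsingular* if $G(h)$ is invertible for all $h\ne0$. Define its **loss** by
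$$\Lambda=\mathcal E\,\max_{|h|=1}\max_\ell\,[G(h)^{-1}]_{\ell\ell},$$
and put $\Lambda=\infty$ for singular codes. Always $\Lambda\ge1$. Orthogonal designs, for which $X(s)^*X(s)=|s|^2I$, have $\Lambda=1$. When $\mathcal E=1$, the number $1/\Lambda$ is the best constant $C_0$ in Property 2 and Theorem 1 of [1].

Suppose the real symbols are independent, centered and of equal variance, and the transmit power per channel use is $\rho$. Then every real symbol has post-detection SNR at least $\rho|h|^2/(MR\Lambda)$. For square $\mu$-QAM and $h\sim\mathcal{CN}(0,\Sigma)$, averaging the Chernoff bound gives
$$P_{\rm symbol}\le 2\det\Big(I+\frac{3\rho}{2(\mu-1)MR\Lambda}\Sigma\Big)^{-1}.\tag{1}$$
So for $\Sigma\succ0$, nonsingular codes have full diversity $M$.

The converse also holds for ZF. By Cauchy–Schwarz,
$$[G(h)^{-1}]_{\ell\ell}\ge s_\ell^2/|A(h)s|^2\qquad(s\in\mathbb R^K\setminus\{0\}).\tag{2}$$
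If $A(h_0)s=0$ with $h_0,s\neq0$, then some symbol has bounded SNR whenever $h$ is within $\rho^{-1/2}$ of $\mathbb Ch_0$. That event has probability of order $\rho^{-(M-1)}$.

**Codes with rate approaching one.** Liu, Zhang and Wong [1] proved that nonsingularity gives full diversity, and that Toeplitz codes are nonsingular with $N=L+M-1$. Shang and Xia [2] allowed conjugated symbols and proved $R\le1$. They also constructed overlapped Alamouti codes, with $N=L+M-2$ when $L$ and $M$ are even and $N=L+M-1$ otherwise. Wang, Xia, Yin and Li [3] placed these codes and orthogonal designs in one family. Guo and Xia [4] extended the criterion to group decoding.

These results give $\Lambda<\infty$, but no bound that is uniform as $R\to1$. In fact Toeplitz codes satisfy
$$\Lambda\ge c_ML^{2M-3}.$$
To see this, let $h$ be the normalized coefficient vector of $(1-z)^{M-1}$. Let the $\ell$th symbol be $\varphi(\ell/L)$, where $\varphi$ is a smooth real bump function supported in $(0,1)$. The convolution $h*s$ has $O(L)$ entries of size $O(L^{1-M})$, and (2) applies. Switching off every second antenna splits an overlapped Alamouti code into two Toeplitz codes. Those codes therefore have $\Lambda\ge c_ML^{2\lceil M/2\rceil-3}$, which diverges for all $M\ge3$.

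**Codes with no loss.** Liang [5] constructed orthogonal designs of rate $(m+1)/(2m)$, where $m=\lceil M/2\rceil$. He proved this rate optimal for designs without linear processing. For arbitrary orthogonal designs with $M\ge3$, Wang and Xia [6] proved $R\le3/4$ and conjectured $R\le(m+1)/(2m)$.

**Randomized Alamouti transmission.** Domanovitz and Erez [7] and Wu, Ma and So [8] send Alamouti blocks through random beamformers, with an outer code across the blocks. We use their idea in Section 4. For $M\ge3$, any finite collection of such blocks is by itself a singular code.

To my knowledge, no family with $R\to1$ and bounded $\Lambda$ was known for any $M\ge3$.

## 2. New results

We use two further scale-invariant parameters:
$$\chi=\frac{\max_{|h|=1}\lambda_{\max}(G(h))}{\min_{|h|=1}\lambda_{\min}(G(h))},\qquad \beta=\frac{K\|\Gamma\|}{\operatorname{tr}\Gamma}\ge1.$$
The entries of $\Gamma$ are $\operatorname{tr}X(e_\ell)^*X(e_m)$. Thus $\beta=1$ means that the dispersion matrices $X(e_\ell)$ are trace-orthogonal and have equal energy. We call a family with $\beta\to1$ *asymptotically trace-orthogonal*.

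**Theorem 1 (explicit codes).** Let $M\ge2$ and $d\ge1$ be integers, and put $r=d/(d+M-1)$. There is an explicit code with
$$R=\frac{2r}{1+r^2},\qquad \Lambda\le1+r<2,\qquad \chi=2d.$$

Thus (1) holds with $R\Lambda$ replaced by 2, for every $M$ and at rates arbitrarily close to one.

**Theorem 2 (short codes).** There is an absolute constant $C$ with the following property. If $M\ge2$, $L$ is even, and the integer $k$ satisfies $CM\log L\le k\le L$, then there is a code with $N=L+k$ and
$$\Lambda\le2-\frac2M+C\Big(\frac{M\log L}{k}\Big)^{1/3},\qquad \beta\le1+C\Big(\frac{M\log L}{k}\Big)^{1/3}.$$

**Theorem 3 (matching converse).** Fix $M\ge2$. Every sequence of nonsingular codes with $R\to1$ satisfies
$$\liminf\beta\Lambda\ge2-\frac2M.$$
If the codes are complex-linear, as in [1], then $\beta\Lambda\to\infty$.

By Theorems 2 and 3, the least limiting loss of asymptotically trace-orthogonal codes with $R\to1$ is exactly $2-2/M$.

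**Theorem 4 (small loss forces low rate).** If $\theta=\sqrt{\Lambda-1}<1/2$, then
$$(1+2R)(1-2\theta)^2\le\Big(2+\frac2M\Big)\big(1+(2M+1)\theta\big).$$
In particular, every complex orthogonal design, with linear processing allowed, has $R\le\frac12+\frac1M$.

This proves the Wang–Xia conjecture for all even $M$, and it improves their bound $3/4$ for all $M\ge5$.

**Theorem 5 (conditioning and block length).** Let $M\ge3$.

1. Every nonsingular code has $N-L\ge\lfloor(M-1)/2\rfloor$. In particular, full ZF diversity is impossible at rate one.
2. Every nonsingular code has $1-R\ge1/(6\chi^2)$. The codes of Theorem 1 have $1-R\le2(M-1)^2/\chi^2$, so the exponent 2 is sharp.
3. For $M=3$, the least block length of a nonsingular code with $L$ symbols is $L+1$ if $L+1$ is a perfect square, and $L+2$ otherwise.

For example, three antennas can send 8 symbols in 9 channel uses with full ZF diversity. The codes of [1] and [2] need 10.

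## 3. Proof of Theorem 1

We replace the two channel coefficients in Alamouti's scheme by two commuting multiplication operators. Algebraically, this is a Koszul complex.

### The base code

Let $\mathcal P_n$ be the space of complex homogeneous polynomials of degree $n$ in $x_1,\dots,x_M$. Give it the Fock inner product, in which the monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. This inner product is invariant under unitary changes of variables. The adjoint of multiplication by $x_j$ is $\partial/\partial x_j$. We take coordinates in the normalized monomial bases.

Put $p=\dim\mathcal P_{d-1}$ and $q=\dim\mathcal P_d$, so that $p/q=r$. Let $T=T(h):\mathcal P_{d-1}\to\mathcal P_d$ be multiplication by $\sum h_jx_j$. For $s_1\in\mathcal P_{d-1}\otimes\mathcal P_d$ and $s_2\in\mathcal P_d\otimes\mathcal P_{d-1}$, define
$$y_1=(T\otimes I)s_1+(I\otimes T)s_2,\qquad y_2=\overline{(I\otimes T^*)s_1-(T^*\otimes I)s_2}.$$
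Both outputs are complex-linear in $h$. This is therefore a code with $L_0=2pq$ symbols and $N_0=q^2+p^2$ channel uses. Its rate is $2r/(1+r^2)$.

The cross terms in $|y_1|^2$ and $|y_2|^2$ are $\pm2\operatorname{Re}\langle(T\otimes T^*)s_1,s_2\rangle$, and they cancel. Hence $|y_1|^2+|y_2|^2=\langle s,Hs\rangle$, where
$$H=(T^*T\otimes I+I\otimes TT^*)\oplus(TT^*\otimes I+I\otimes T^*T).$$

### Its spectrum

Let $|h|=1$. By unitary invariance, we may compute the spectrum with $T$ equal to multiplication by $x_1$. Then $T^*T$ multiplies $x^\alpha$ by $\alpha_1+1$, and $TT^*$ multiplies $x^\alpha$ by $\alpha_1$.

A uniformly chosen eigenvalue of $H$ is therefore distributed as $1+a_{d-1}+a_d$. Here $a_n$ is the exponent of $x_1$ in a uniformly chosen monomial of degree $n$, and the two variables are independent. The extreme eigenvalues are $1$ and $2d$, so $\chi=2d$.

We have $\mathbb Ea_n=n/M$ and
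$$\Pr(a_n=i)=\binom{n-i+M-2}{M-2}\Big/\binom{n+M-1}{M-1}.$$
By the beta integral, this is the binomial law with $n$ trials and random success probability $V\sim\mathrm{Beta}(1,M-1)$. Let $Y\sim\mathrm{Gamma}(M,1)$ be independent of $V$. Then $\mathbb EY=M$, and $VY$ is exponential with mean one. For $0\le u\le1$, Jensen's inequality gives
$$\mathbb E(1-u)^{a_n}=\mathbb E(1-uV)^n\le\mathbb Ee^{-nuV}\le\mathbb Ee^{-nuVY/M}=\frac1{1+nu/M}.$$
Consequently
$$\frac{\operatorname{tr}H^{-1}}{L_0}=\int_0^1\mathbb E(1-u)^{a_{d-1}+a_d}\,du\le\int_0^1\frac{du}{(1+(d-1)u/M)^2}=\frac M{M+d-1}.$$
Also $\mathcal E=\operatorname{tr}H/L_0=(M+2d-1)/M$. Therefore
$$\mathcal E\,\frac{\operatorname{tr}H^{-1}}{L_0}\le1+r.\tag{3}$$

### Equalizing the symbols

Transmit each column of a matrix $S\in\mathbb C^{L_0\times L_0}$ with the base code. This leaves $R$, $\chi$ and $\mathcal E$ unchanged, and the received energy is $\operatorname{tr}S^*HS$.

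As information symbols, use the coordinates of $S$ in the orthonormal basis $U/\sqrt{L_0}$, where $U$ runs over the $L_0^2$ clock-and-shift unitaries. This basis was also used in [9]. The two diagonal entries of $G^{-1}$ belonging to $U$ both equal
$$\operatorname{tr}(U^*H^{-1}U)/L_0=\operatorname{tr}H^{-1}/L_0.$$
Now (3) gives $\Lambda\le1+r$. ∎

## 4. Proof of Theorem 2

We use two standard facts about a real $n\times m$ matrix $\mathcal W$ with independent $N(0,1)$ entries [10, Theorem II.13; 11, Propositions 10.1 and 10.3]. For $v>0$ and a fixed matrix $B$, each of the following holds with probability at least $1-e^{-v^2/2}$:
$$\sigma_{\min}(\mathcal W)\ge\sqrt n-\sqrt m-v\quad(m\le n),\qquad \|\mathcal WB\|\le\|B\|_F+(\sqrt n+v)\|B\|.\tag{4}$$

Set
$$n=2k,\qquad\varepsilon=C_1\Big(\frac{M\log L}k\Big)^{1/3},\qquad\gamma=\frac n{100K},\qquad\delta=\frac{\varepsilon\gamma}{11}.$$
The absolute constant $C_1\ge1$ is chosen below. Taking $C\ge8C_1^3$ ensures $\varepsilon\le1/2$.

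### Construction

Apply the unitary discrete Fourier transform to $s$, obtaining $u\in\mathbb C^L=\mathbb R^K$. For $t=1,\dots,L/2$, transmit the block
$$\begin{pmatrix}u_{2t-1}&u_{2t}\\-\bar u_{2t}&\bar u_{2t-1}\end{pmatrix}B_t.$$
The $B_t$ are independent, and each is $\sqrt{M/2}$ times the first two rows of a Haar unitary $M\times M$ matrix.

Append $k$ channel uses with noiseless output $\sqrt{\varepsilon/K}\,W(h)u$, where $u$ is regarded as a real vector and $W(h)=\sum h_jW_j$. All real and imaginary parts of the entries of $W_j\in\mathbb C^{k\times K}$ are independent $N(0,1)$ variables, independent of the $B_t$.

In the coordinates $u$, the Gram matrix is
$$\widetilde G(h)=D(h)+\frac\varepsilon K\mathcal W(h)^T\mathcal W(h).$$
Here $D(h)$ is diagonal, with each $q_t=|B_th|^2$ repeated four times. The matrix $\mathcal W(h)$ stacks the real and imaginary parts of $W(h)$. For a fixed unit vector $h$, it is an $n\times K$ standard Gaussian matrix.

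### Step 1: the average noise for a fixed channel

Fix a unit vector $h$. For $M\ge3$, the variable $2q_t/M$ has law $\mathrm{Beta}(2,M-2)$. For $M=2$, we have $q_t=1$. In both cases $\mathbb Eq_t^{-1}=2-2/M$.

The independent variables $(q_t+\delta)^{-1}$ lie in $[0,1/\delta]$ and have variance at most $2/\delta$. By Bernstein's inequality,
$$\frac1K\operatorname{tr}(D+\delta I)^{-1}\le2-\frac2M+\varepsilon\tag{5}$$
fails with probability at most $\exp(-L\delta\varepsilon^2/10)=\exp(-c\varepsilon^3k)$, where $c=1/11000$.

### Step 2: the extra rows protect the faded coordinates

Condition on beamformers satisfying (5), and let $S=\{i:D_{ii}\le\gamma\}$. Since $\delta\le\gamma$ and the right side of (5) is below 3,
$$|S|\le6\gamma K\le n/16,\qquad\sum_{i\notin S}D_{ii}^{-1}\le6K.$$
Apply (4) with $v=\sqrt n/4$. With probability at least $1-2e^{-n/32}$, the column submatrices of $\mathcal W$ satisfy
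$$|\mathcal W_Sz|\ge\tfrac12\sqrt n\,|z|\ \text{ for all }z,\qquad \|\mathcal W_{S^c}D_{S^c}^{-1/2}\|\le\sqrt{6K}+\tfrac54\sqrt{n/\gamma}\le15\sqrt K.$$
Put $F(u)=u^TDu+|\mathcal Wu|^2/K$. Then
$$\tfrac12\sqrt n\,|u_S|\le|\mathcal Wu|+15\sqrt{K\,u^TDu}\le\sqrt{226\,KF(u)}.$$
Thus $|u_S|^2\le9.04\,F(u)/\gamma$. Also $|u_{S^c}|^2\le F(u)/\gamma$. Hence $F(u)\ge\gamma|u|^2/11$. Since $u^T\widetilde Gu=(1-\varepsilon)u^TDu+\varepsilon F(u)$, we obtain
$$\widetilde G(h)\succeq(1-\varepsilon)(D(h)+\delta I).\tag{6}$$

### Step 3: energy

The trace inner product of the Alamouti matrices of $a,b\in\mathbb C^2$ is $2\operatorname{Re}\langle a,b\rangle$, and $B_tB_t^*=(M/2)I$. The Alamouti blocks therefore contribute exactly $MI$ to $\Gamma$.

Apply (4), with $v=\sqrt k$, to the real and imaginary parts of each $W_j$. With probability at least $1-2Me^{-k/2}$, all $\|W_j\|\le6\sqrt K$. In that case
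$$MI\preceq\Gamma\preceq M(1+36\varepsilon)I.\tag{7}$$
This gives $\mathcal E,\beta\le1+36\varepsilon$. It also gives $\|A(g)\|^2\le\|\Gamma\||g|^2\le19M|g|^2$ for all $g\in\mathbb C^M$.

### Step 4: all channels at once

Take an $\eta$-net of the unit sphere with $\eta=\varepsilon\sqrt{\delta/(38M)}$ and at most $(3/\eta)^{2M}$ points. We have $M\le L$, $\varepsilon\ge L^{-1/3}$ and $\delta\ge\varepsilon/(1100L)$. So the net has at most $L^{C_2M}$ points, where $C_2$ is absolute and independent of $C_1$.

The probability that (7) fails, or that (5) or (6) fails at some net point, is at most
$$3L^{C_2M}e^{-cC_1^3M\log L}+2Me^{-k/2}.$$
This is below one when $C_1$ is large. Fix a realization in which none of these failures occurs.

Let $h$ be a unit vector, and let $h_0$ be a net point within distance $\eta$. By (6), $|A(h_0)s|\ge\sqrt{\delta/2}\,|s|$. Step 3 then gives $|A(h-h_0)s|\le\varepsilon|A(h_0)s|$. Hence
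$$\widetilde G(h)^{-1}\preceq(1-\varepsilon)^{-3}(D(h_0)+\delta I)^{-1}.$$
Each real information symbol corresponds to a vector $u$ whose complex coordinates all have modulus $L^{-1/2}$. On such a vector, the quadratic form of $(D(h_0)+\delta I)^{-1}$ equals the left side of (5). Therefore
$$\Lambda\le(1+36\varepsilon)(1-\varepsilon)^{-3}(2-2/M+\varepsilon)=2-2/M+O(\varepsilon).\qquad∎$$

## 5. Proof of Theorem 3

We apply Gaussian integration by parts to a resolvent, a standard method in random matrix theory (see, for example, [12]).

Scale each code so that $\|\Gamma\|=1$. Then $\mathcal E=1/(M\beta)$. In this section $h\sim\mathcal{CN}(0,I_M)$, so $\mathbb E|h|^{-2}=1/(M-1)$ and
$$\frac1K\mathbb E\operatorname{tr}G^{-1}\le\frac M{M-1}\beta\Lambda.$$
Suppose the right side converges to $b<\infty$ along a subsequence, which we index by $n$. We show that $b\ge2$, and that no finite $b$ is possible for complex-linear codes.

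### Step 1: a limiting spectrum

The expected eigenvalue distributions of $G$ have mean $\operatorname{tr}\Gamma/K\le1$. After passing to a subsequence, they converge weakly to a probability measure $\nu$ on $[0,\infty)$. By lower semicontinuity,
$$\int\lambda^{-1}d\nu(\lambda)\le b.\tag{8}$$
In particular, $\nu(\{0\})=0$.

### Step 2: removing rows of very large energy

For positive integers $\tau$, put $f_n(\tau)=K^{-1}\operatorname{tr}(\Gamma'1_{\Gamma'>\tau})\in[0,1]$. Pass to a subsequence on which $f_n(\tau)\to f(\tau)$ for every $\tau$. The function $f$ decreases to a limit $f_\infty$. Choose $\tau_n\to\infty$ so slowly that $f_n(\tau_n)\to f_\infty$.

Replace each $A_j$ by $\Pi A_j$, where $\Pi$ is the spectral projection $1_{\Gamma'\le\tau_n}$. Since $\operatorname{tr}\Gamma'\le K$, this changes $G(h)$ by a matrix of rank at most $2K/\tau_n$. By eigenvalue interlacing, the limit $\nu$ is unchanged. The modified codes may be singular, which does not matter below. They still satisfy $\Gamma\preceq I$, and now
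$$\lim_nK^{-1}\operatorname{tr}(\Gamma'1_{\Gamma'>\tau})=f(\tau)-f_\infty.\tag{9}$$

### Step 3: integration by parts

Fix $t>0$. Write $A=A(h)$, and define
$$Q=(tI+G)^{-1},\quad Z=I_N-\tfrac12AQA^*,\quad\Phi=\sum_jA_j^*ZA_j,\quad Y_j=A_jQA^T.$$
Since $Q$ is real symmetric, $\operatorname{tr}QG=\sum_jh_j\operatorname{tr}(QA^*A_j)$. Also
$$\frac{\partial Q}{\partial\bar h_j}=-\tfrac12Q(A_j^*A+A^T\bar A_j)Q.$$
The Gaussian identity $\mathbb E[h_jg]=\mathbb E[\partial g/\partial\bar h_j]$ applies, because all functions involved are smooth with polynomial growth. It gives
$$\mathbb E\operatorname{tr}QG=\mathbb E\operatorname{tr}Q\Phi-\tfrac12\sum_j\mathbb E\operatorname{tr}(Y_j\bar Y_j).\tag{10}$$

For the last term, $\Gamma\preceq I$ implies
$$\sum_j|\operatorname{tr}Y_j\bar Y_j|\le\sum_j\|Y_j\|_F^2=\operatorname{tr}(\bar AQ\Gamma QA^T)\le\operatorname{tr}Q^2G\le\operatorname{tr}Q.\tag{11}$$

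For the other term, let $\mathcal A$ be the matrix that stacks $A/\sqrt2$ and $\bar A/\sqrt2$. Then $\mathcal A^*\mathcal A=G$, and $Z$ is a diagonal block of $I-\mathcal AQ\mathcal A^*$. Hence $0\preceq Z\preceq I$, and so $0\preceq\Phi\preceq I$. Moreover,
$$\operatorname{tr}Z=N-\tfrac12\operatorname{tr}QG=N-L+\tfrac t2\operatorname{tr}Q.$$
For every $v>0$ and every $\tau$, we therefore have
$$\operatorname{tr}Q\Phi\le v\operatorname{tr}\Phi+\operatorname{tr}(Q-vI)_+,\qquad \operatorname{tr}\Phi=\operatorname{tr}Z\Gamma'\le\tau\operatorname{tr}Z+\operatorname{tr}(\Gamma'1_{\Gamma'>\tau}).\tag{12}$$

### Step 4: passing to the limit

Insert (11) and (12) into (10), divide by $K$, and let $n\to\infty$. For fixed $t$, all the spectral functions of $G$ involved are bounded and continuous. Since $(N-L)/K\to0$, equations (8) and (9) give
$$\int\frac\lambda{t+\lambda}\,d\nu\le\frac b2+v\Big(\frac{\tau tb}2+f(\tau)-f_\infty\Big)+\int(\lambda^{-1}-v)_+\,d\nu.$$
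Let $t\to0$, then $\tau\to\infty$, and then $v\to\infty$. We obtain $1\le b/2$, as required.

For a complex-linear code, $A_j=T_jE$, where $E=(I,\ iI)$ and $T_j\in\mathbb C^{N\times L}$. This form survives Step 2. The matrix $Q$ is then the real form of a complex matrix $\widehat Q$, so $EQ=\widehat QE$. Since $EE^T=0$, every $Y_j$ vanishes. The term $b/2$ is therefore absent, and we obtain the contradiction $1\le0$. ∎

## 6. Proof of Theorem 4

The proof is a fourth-moment argument in the spirit of the Welch bound. Let $P=A(h)^*A(h)$. Both $P$ and $\bar P$ are positive semidefinite, and $G=(P+\bar P)/2$. Hence
$$\operatorname{tr}G^2=\tfrac12\operatorname{tr}P^2+\tfrac12\operatorname{tr}P\bar P\ge\tfrac12\operatorname{tr}P^2.$$
For $h\sim\mathcal{CN}(0,I_M)$, we have $\mathbb E\,\bar h_ah_b\bar h_ch_d=\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{bc}$. Since $\operatorname{tr}\Gamma'=\operatorname{tr}\Gamma$, it follows that
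$$\mathbb E\operatorname{tr}P^2=\operatorname{tr}\Gamma^2+\operatorname{tr}\Gamma'^2\ge(\operatorname{tr}\Gamma)^2\Big(\frac1K+\frac1N\Big).$$
Write $\langle\cdot\rangle$ for the average over the unit sphere. Using $\mathbb E|h|^4=M(M+1)$ and $\operatorname{tr}\Gamma=M\langle\operatorname{tr}G\rangle$, we get
$$\langle\operatorname{tr}G^2\rangle\ge\frac M{2(M+1)}\langle\operatorname{tr}G\rangle^2\Big(\frac1K+\frac1N\Big).\tag{13}$$
This holds for any real input dimension $K$, even or odd. For an orthogonal design, $G=I$ on the sphere, and (13) reads $1+2R\le2+2/M$.

For the general statement, scale so that $\mathcal E=1$. Then $\langle\operatorname{tr}G\rangle=K$ and $\langle\operatorname{tr}G^{-1}\rangle\le\Lambda K$. By Cauchy–Schwarz,
$$\langle\operatorname{tr}|G-I|\rangle\le\langle\operatorname{tr}G\rangle^{1/2}\langle\operatorname{tr}(G+G^{-1}-2I)\rangle^{1/2}\le\theta K.$$
By convexity of the trace norm, $\langle G\rangle$ has at most $\theta K$ eigenvalues above 2. Restrict the input to the span of the remaining eigenvectors. This space has dimension $K_1\ge(1-\theta)K$. Let $G_1$ be the restricted Gram matrix.

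On the sphere, $G(h)\preceq\operatorname{Re}\Gamma=M\langle G\rangle$, so $0\preceq G_1\preceq2MI$. Compression does not increase the trace norm, so $\langle\operatorname{tr}|G_1-I|\rangle\le\theta K$. Therefore
$$\langle\operatorname{tr}G_1\rangle\ge(1-2\theta)K,\qquad\langle\operatorname{tr}G_1^2\rangle\le\big(1+(2M+1)\theta\big)K.$$
Apply (13) to $G_1$ and use $1/K_1\ge1/K$. ∎

## 7. Proof of Theorem 5

The link between nonsingular bilinear maps and vector bundles over projective spaces is classical (see, for example, [13]). The facts about characteristic classes used here are in [14]. Part 1 is a direct application of them.

Let $\mathcal F=\mathcal O(1)^{\oplus N}$ over $\mathbb{CP}^{M-1}$. Its sections are the $\mathbb C^N$-valued functions on the unit sphere with $f(e^{i\phi}h)=e^{i\phi}f(h)$. For a nonsingular code, the sections $h\mapsto A(h)s$ span a trivial real subbundle $\mathcal I$ of rank $2L$. Its orthogonal complement $\mathcal C$ has real rank $2(N-L)$ and total Pontryagin class
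$$p(\mathcal C)=p(\mathcal F_{\mathbb R})=(1+z^2)^N,\qquad z=c_1(\mathcal O(1)).\tag{14}$$

**Part 1.** Put $j=\lfloor(M-1)/2\rfloor$. Every nonzero codeword has rank $M$, so $N\ge M\ge j$. Thus $p_j(\mathcal C)=\binom Njz^{2j}\ne0$. This forces $\operatorname{rank}\mathcal C\ge2j$.

**Part 2.** Restrict to three antennas, which does not increase $\chi$. Give $\mathbb{CP}^2$ the quotient metric from the unit sphere. Its volume is $\pi^2/2$, and $\mathcal O(1)$ has curvature $-2i\omega$, where $\omega$ is the Kähler form.

The standard connection on $\mathcal F$ differentiates along horizontal vectors $v$, that is, vectors with $h^*v=0$. The second fundamental form of $\mathcal I$ is therefore
$$S_v:\ A(h)s\longmapsto\Pi_{\mathcal C}A(v)s,\qquad\|S_v\|\le\sqrt\chi\,|v|.$$
Let $\Theta$ be the curvature of the projected connection on $\mathcal C$. By the Gauss equation, $\Theta(u,v)$ differs from the compressed curvature of $\mathcal F$ by $\pm(S_uS_v^T-S_vS_u^T)$. So for unit vectors $u,v$,
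$$\|\Theta(u,v)\|\le2|\omega(u,v)|+2\chi.$$
Take an orthonormal frame $e_1,\ e_2=ie_1,\ e_3,\ e_4=ie_3$. Since $\chi\ge1$, the components $\Theta_{12}$ and $\Theta_{34}$ have norm at most $4\chi$. The other components have norm at most $2\chi$. Hence
$$\begin{aligned}|\operatorname{tr}(\Theta\wedge\Theta)(e_1,e_2,e_3,e_4)|&=2\,|\operatorname{tr}(\Theta_{12}\Theta_{34}-\Theta_{13}\Theta_{24}+\Theta_{14}\Theta_{23})|\\&\le96(N-L)\chi^2.\end{aligned}$$
By (14) and the Chern–Weil formula,
$$N=-\frac1{8\pi^2}\int_{\mathbb{CP}^2}\operatorname{tr}(\Theta\wedge\Theta)\le6(N-L)\chi^2.$$
This is the lower bound. For the codes of Theorem 1, we have $\chi=2d$ and
$$1-R=\frac{(M-1)^2}{d^2+(d+M-1)^2}\le\frac{2(M-1)^2}{\chi^2}.$$

**Part 3.** Part 1 gives $N\ge L+1$, and Toeplitz codes attain $N=L+2$. Suppose $N=L+1$. Then $\mathcal C$ is a plane bundle, and it is orientable because $\mathbb{CP}^2$ is simply connected. Its Euler class is $mz$ for some integer $m$, so $p_1(\mathcal C)=m^2z^2$. By (14), $N=m^2$.

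Conversely, let $L+1=(d+1)^2$ with $d\ge1$. Use polynomials in $x=(x_1,x_2,x_3)$ and the bilinear dot product. Take the symbol space
$$\mathcal V=\{s\in\mathcal P_d^{\,3}:x\cdot s=0\}.$$
The map $s\mapsto x\cdot s$ is onto $\mathcal P_{d+1}$, so
$$\dim\mathcal V=3\binom{d+2}2-\binom{d+3}2=d(d+2)=L.$$
Define $B(h):\mathcal P_{d-1}\to\mathcal V$ by $B(h)f=f\,(x\times h)$. The map
$$s\longmapsto\big(h\cdot s,\ \overline{B(h)^*s}\big)$$
is complex-linear in $h$. It is therefore a code, of length $\binom{d+2}2+\binom{d+1}2=(d+1)^2$.

Suppose $h\ne0$ and both outputs vanish. Since $x\cdot s=h\cdot s=0$, we have $s=f\,(x\times h)$ for a rational function $f$. The entries of $x\times h$ span a two-dimensional space of linear forms, so they have no common factor. Hence $f\in\mathcal P_{d-1}$. Thus $s\in\operatorname{im}B(h)\cap\ker B(h)^*=\{0\}$, and the code is nonsingular. ∎

## 8. What remains open

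The constant $2-2/M$ is proved optimal only when $\beta\to1$. For unrestricted codes with $M\ge3$ and $R\to1$, Theorems 2 and 4 place the least limiting loss in $(1,\,2-2/M]$.

The explicit codes of Theorem 1 are long. The short codes of Theorem 2 are probabilistic, and for fixed accuracy their overhead exceeds the lower bound of Theorem 5 by a factor $O(\log L)$.

For odd $M\ge5$, our bound $1/2+1/M$ for orthogonal designs remains above the conjectured value $1/2+1/(M+1)$.
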